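\documentclass[aip,jcp,onecolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Isotope effects from one path integral trajectory, with bounded variance
and no additional force evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibrium isotope effects can be extracted from a path integral simulation of
the abundant isotope, but the two exact estimators in use force a compromise.
The thermodynamic estimator costs nothing to evaluate, and its variance grows
exponentially with the number of beads. The scaled-coordinates estimator avoids
this growth, but it needs new potential evaluations for every atom and mass, and
its variance can be infinite. We show that the compromise is unnecessary. We
construct an estimator that is exact for anharmonic many-body potentials and
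uses only the positions and forces that the simulation has already computed.
For any heavier isotope it obeys a bound that depends only on the average force
on the substituted atom, and not on the number of beads or the size of the
system. For bounded forces, the exponent of this bound is optimal up to a
constant among all methods that use the same data. For a harmonic model of the
OH stretch at room temperature, the variance for small mass changes is twelve
times lower than with scaled coordinates. For deuterium and tritium
substitution in this model it is lower than that of both existing estimators.
\end{abstract}

\maketitle

\section{Introduction}

The way in which two isotopes distribute themselves between molecules or phases
is a sensitive probe of chemical bonding. It has no classical counterpart, and
it is often a small difference between large zero-point energies, so that
anharmonicity matters. Imaginary time path integrals account for these effects
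by mapping each atom onto a ring polymer of $P$ beads~\cite{Ceperley}. The free
energy of substitution can then be found by thermodynamic integration over the
isotope mass~\cite{VanicekMiller,Marsalek}, at the price of simulating several
masses.

Free energy perturbation (FEP)~\cite{Perez,CM} replaces these simulations with a
single one. Ceriotti and Markland~\cite{CM} introduced two ways of reweighting a
trajectory of the abundant isotope. The thermodynamic (TD) estimator reweights
the springs of the ring polymer. It can be evaluated for every atom at
negligible cost, but it deteriorates exponentially as $P$ increases. The
scaled-coordinates (SC) estimator contracts the ring polymer about its centroid.
Its fluctuations do not grow with $P$, but it requires $P$ new evaluations of
the potential for each atom and each mass, which is a serious overhead in
\emph{ab initio} work. Cheng and Ceriotti~\cite{Cheng} recast both as direct
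estimators of a ratio of partition functions, and observed heavy tails in the
SC weights when the mass is increased. Karandashev and
Van\'{\i}\v{c}ek~\cite{KV2} showed that the SC variance can in fact be infinite.

Later improvements either sample other masses~\cite{KV1,KV2} or train a model of
the mass-dependent centroid free energy~\cite{Du}. The same choice between
$P$-dependent statistics and extra potential evaluations appears in recent work
on path integral replica exchange~\cite{Mohr}. To our knowledge, no exact
estimator for a finite change of mass has avoided both.

Here we construct one. First, we show that the reweighting factor of a bead can
be exchanged for a term linear in the forces. We then give a recursion that
makes this exchange for all beads without producing a derivative of a force.
Second, we bound the resulting force-based (FB) estimator uniformly in $P$, and
prove a matching lower bound on the scaling of the cost. Third, we compare the
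three estimators on the harmonic model used in Ref.~\onlinecite{CM}. All results
are analytical, and we report no simulations.

Several ingredients are well established. Integration by parts underlies virial
estimators~\cite{Herman}, their windowed and mixed
variants~\cite{Ceperley,Janke}, harmonically mapped estimators~\cite{Moustafa},
and control variates of Stein type~\cite{Stein,Assaraf}. It has been used to
remove the Hessian from heat capacity estimators~\cite{PredescuCv}, and to
correct the diffusion coefficient in the unbiased simulation of stochastic
differential equations~\cite{HLTT}. Our ordering of the beads is the
L\'evy--Ciesielski bisection~\cite{PredescuLC}. What is new is the construction
to all orders in the mass change from first derivatives alone, together with
its bounds.

\section{Theory}

Consider a tagged atom of mass $m$, with bead positions $q_j\in\mathbb{R}^d$ and
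$q_{j+P}=q_j$. Let $y_j$ collect the coordinates of all the other atoms, and let
$\lambda^2=\beta\hbar^2/m$. The simulation samples a density proportional to
\begin{equation}
\exp\Big[-\frac{P}{2\lambda^2}\sum_{j=0}^{P-1}|q_{j+1}-q_j|^2
-\frac{\beta}{P}\sum_{j=0}^{P-1}V(q_j,y_j)-S_{\rm env}(y)\Big],
\label{eq:density}
\end{equation}
where $S_{\rm env}$ contains the springs of the other atoms. We write
$\avg{\cdot}$ for averages over this density, and $f_j=-\nabla_qV(q_j,y_j)$ for
the force on the tagged atom at bead $j$. For an isotope of mass $\alpha m$ we
want the reduced ratio of $P$-bead partition functions
\begin{equation}
\R(\alpha)=\alpha^{-d/2}\,\frac{Z_P(\alpha m)}{Z_P(m)}=e^{-\beta\Delta A}.
\end{equation}
A fractionation factor is the quotient of two such ratios. To substitute several
atoms of one element together, take $q$ to be their joint coordinates.

We assume that $P$ is a power of two and that $Z_P$ is finite. The potential is
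bounded below and locally Lipschitz in $q$, and the force has finite moments in
the ensemble of the lighter of the two masses. In a periodic system one bead of
each atom is restricted to the cell, and traces are taken per cell. We measure
the efficiency of an estimator $W$ of $\R$ by $\chi^2=\Var W/\R^2$. The squared
relative error from $M$ independent configurations is then $\chi^2/M$.

\subsection{The limits of direct reweighting}

For beads $a<b$, the ratio of the free propagators of the two isotopes is
\begin{equation}
k_{ab}=\alpha^{d/2}\exp\Big[-\frac{(\alpha-1)P\,|q_b-q_a|^2}{2\lambda^2(b-a)}\Big].
\end{equation}
In their direct form~\cite{Cheng}, the estimators of Ref.~\onlinecite{CM} are
\begin{equation}
W_{\rm TD}=\alpha^{-d/2}\prod_{j=0}^{P-1}k_{j,j+1},\qquad
W_{\rm SC}=\exp\Big[-\frac{\beta}{P}\sum_j\big(V(q_j',y_j)-V(q_j,y_j)\big)\Big],
\end{equation}
where $q_j'=\bar q+(q_j-\bar q)/\sqrt\alpha$ and $\bar q$ is the centroid. Both
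have mean $\R(\alpha)$. The square of $W_{\rm TD}$ is a constant multiple of the
TD estimator for the mass ratio $2\alpha-1$, so that
\begin{equation}
1+\chi^2_{\rm TD}=\Big(\frac{\alpha^2}{2\alpha-1}\Big)^{d(P-1)/2}
\frac{\R(2\alpha-1)}{\R(\alpha)^2}.
\label{eq:td}
\end{equation}
The last factor has a positive limit as $P\to\infty$. The exponential growth
therefore occurs for every potential.

\subsection{Trading a weight for a force}

Take three beads $a<c<b$. Let $\phi_j$ be the piecewise linear function of $j$
that equals one at $c$ and vanishes for $j\le a$ and $j\ge b$. Define
\begin{equation}
\sigma^2=\frac{\lambda^2}{P}\frac{(c-a)(b-c)}{b-a},\qquad
\xi=\frac1\sigma\Big[q_c-\frac{(b-c)q_a+(c-a)q_b}{b-a}\Big],\qquad
g=\frac{\beta\sigma}{P}\sum_{a<j<b}\phi_jf_j .
\label{eq:xi}
\end{equation}
Completing the square shows how the weight changes when bead $c$ is inserted
between $a$ and $b$:
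\begin{equation}
k_{ac}k_{cb}=k_{ab}\,w(\xi),\qquad w(\xi)=\alpha^{d/2}e^{-(\alpha-1)|\xi|^2/2}.
\label{eq:insert}
\end{equation}
The factor $w$ fluctuates by an amount of order one however short the interval
is. This is the origin of Eq.~\eqref{eq:td}.

Now introduce the vector field $v$ and the scalar $s_{acb}$,
\begin{equation}
v(\xi)=-\frac{\xi}{2}\int_1^\alpha t^{d/2-1}e^{-(t-1)|\xi|^2/2}\,\mathrm{d}t,
\qquad s_{acb}=v(\xi)\cdot g .
\label{eq:v}
\end{equation}
Applying the operator $(\xi-\nabla)\cdot$ under the integral sign gives the
$t$-derivative of $t^{d/2}e^{-(t-1)|\xi|^2/2}$. Hence
\begin{equation}
\xi\cdot v-\nabla\cdot v=w-1 .
\label{eq:poisson}
\end{equation}

Let $\avg{\cdot}_{ab}$ denote the conditional average over the tagged beads
strictly between $a$ and $b$, with all other coordinates fixed. The displacement
$q_j\to q_j+\sigma\phi_j\delta$ moves only these beads, and it shifts $\xi$ by
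$\delta$. Along this displacement the spring term in Eq.~\eqref{eq:density} has
gradient $-\xi$, and the potential term has gradient $g$. Integration by parts
gives $\avg{\nabla\cdot v+v\cdot(g-\xi)}_{ab}=0$. There is no boundary term,
because $V$ is bounded below and $v\,e^{-|\xi|^2/2}$ has Gaussian decay. With
Eq.~\eqref{eq:poisson} we obtain
\begin{equation}
\avg{w(\xi)-1}_{ab}=\avg{s_{acb}}_{ab}.
\label{eq:trade}
\end{equation}
The two sides have the same mean but very different sizes. Unlike $w-1$, the
quantity $s_{acb}$ is of order $[(b-a)/P]^{3/2}$.

\subsection{Isotope substitution by force-based perturbation}

One cannot simply replace every factor $w$ by $1+s$. On overlapping intervals,
one integration by parts would act on the forces produced by another, and
derivatives of the force would appear. We therefore arrange the product so that
Eq.~\eqref{eq:trade} is only ever used on intervals with disjoint interiors.

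Choose a power of two $n\le P$ and let $\ell=P/n$. The beads
$0,\ell,2\ell,\dots$, which we call anchors, divide the ring into $n$ segments.
We describe the segment $[0,\ell]$; the others are treated in the same way.
Order its interior beads by bisection: first $\ell/2$, then $\ell/4$ and
$3\ell/4$, and so on. Bead $c$ is then the midpoint of a parent interval
$I_c=[c-h_c,c+h_c]$, where $h_c$ is the largest power of two that divides $c$.

Start from $K_{aa}=1$ and $K_{ab}=k_{ab}$ for $0\le a<b\le\ell$. For each
interior bead $c$ in turn, and for all $a<c<b$, make the update
\begin{equation}
K_{ab}\leftarrow K_{ab}+K_{aa'}\,k_{a'b'}\,s_{a'cb'}\,K_{b'b},\qquad
[a',b']=I_c\cap[a,b].
\label{eq:rec}
\end{equation}
The entries $K_{aa'}$ and $K_{b'b}$ do not straddle $c$, so they are unchanged
during this step. The FB estimator is the product of the final values for the
$n$ segments,
\begin{equation}
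W_n=\alpha^{-d/2}\prod_{i=0}^{n-1}K_{i\ell,(i+1)\ell}.
\label{eq:fb}
\end{equation}
Our first result is that, for every $\alpha>0$, every $n$ and every potential
that satisfies the assumptions above,
\begin{equation}
\avg{W_n}=\R(\alpha).
\label{eq:exact}
\end{equation}

To prove this, let $\tilde K$ be generated by Eq.~\eqref{eq:rec} with $w-1$ in
place of $s$. We claim that after each step $\tilde K_{ab}$ is the product of
the factors $k$ along the chain made of $a$, $b$ and the beads between them that
have been processed. This holds at the start. When $c$ is processed, its
neighbors in the chain are $a'$ and $b'$. The old value of $\tilde K_{ab}$ is
thus $\tilde K_{aa'}k_{a'b'}\tilde K_{b'b}$, and the update multiplies it by
$w$. By Eq.~\eqref{eq:insert} this inserts $c$ into the chain, which proves the
claim. At the end $\tilde K_{0\ell}=\prod_{j<\ell}k_{j,j+1}$.

Next we show by induction that $\avg{K_{ab}}_{ab}=\langle\tilde
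K_{ab}\rangle_{ab}$ after each step. In the new term of Eq.~\eqref{eq:rec},
condition also on $q_{a'}$ and $q_{b'}$. The interiors of $[a,a']$, $[a',b']$
and $[b',b]$ are then independent, because Eq.~\eqref{eq:density} couples only
adjacent beads. Each of $K_{aa'}$, $s_{a'cb'}$ and $K_{b'b}$ depends on just one
of these interiors, so the average factorizes. The induction hypothesis replaces
the outer factors by $\tilde K_{aa'}$ and $\tilde K_{b'b}$, and
Eq.~\eqref{eq:trade} replaces the middle one by $w-1$. This completes the
induction. Finally, the segments are independent given the anchors and $y$, so
$\avg{W_n}=\avg{W_{\rm TD}}=\R$. All of these averages are absolutely
convergent, as shown in Appendix~\ref{app:bound}.

The argument holds at fixed anchors. Thus $\avg{O\,W_n}/\avg{W_n}$ is also the
exact average, in the substituted system, of any bounded function $O$ of the
anchor configurations. The kinetic energy of the substituted atom is
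$d/2\beta+(\alpha/\beta)\,\partial_\alpha\ln\avg{W_n}$.

In practice one should average $W_n$ over the $\ell$ possible placements of the
anchors. We call the result $\bar W_n$. By cyclic symmetry it has the same mean,
and by convexity its variance is no larger. It requires at most $P\ell^3/6$
updates per atom, and no evaluation of the potential. For $\ell=4$, for example,
the recursion gives
\begin{equation}
K_{04}=k_{04}(1+D),\qquad
D=s_{024}+w(\xi_{024})\,(s_{012}+s_{234}+s_{012}s_{234}).
\label{eq:four}
\end{equation}

\subsection{Statistical efficiency}

The fluctuations of $W_n$ are controlled by the dimensionless force along the
path,
\begin{equation}
X=\frac{\beta\lambda}{P}\sum_{j=0}^{P-1}|f_j| .
\end{equation}
Our second result, proved in Appendix~\ref{app:bound}, is that for every
$\alpha\ge1$ and every configuration
\begin{equation}
|W_n|\le\alpha^{d(n-1)/2}\exp\big[6(\kappa X)^{2/3}\big],\qquad
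\kappa=\alpha^{3d/2}\sqrt{\frac{\alpha-1}{4e}} .
\label{eq:bound}
\end{equation}
The same bound holds for $\bar W_n$. It involves neither $P$ nor the number of
atoms, and it assumes nothing about harmonicity or convexity.

The same Appendix shows that $\R\ge1$ for $\alpha\ge1$, so that
$\chi^2\le\avg{W_n^2}$. If $|f|\le F$, and we set $Y=\beta\lambda F$, then
\begin{equation}
\chi^2\le\alpha^{d(n-1)}\exp\big[12(\kappa Y)^{2/3}\big].
\label{eq:bounded}
\end{equation}
The force need not be bounded. Suppose only that $\avg{e^{X/Y}}\le\Lambda$ for
some scale $Y=\beta\lambda F$. Maximizing $12(\kappa X)^{2/3}-X/Y$ over $X$
gives
\begin{equation}
\chi^2\le\alpha^{d(n-1)}\,\Lambda\,e^{256\kappa^2Y^2},
\label{eq:unbounded}
\end{equation}
and all higher moments are bounded in the same way.

By Jensen's inequality, this hypothesis holds whenever the force on one bead
satisfies $\avg{e^{|f_0|/F}}\le\Lambda$. It also holds, for all $P$ at once, if
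$V\ge0$, $|f|\le F(C+\beta V/2)$ for some constant $C$, and the classical
partition function of $V/2$ is finite. In that case
\begin{equation}
\avg{e^{X/Y}}\le e^C\frac{Z_P[V/2]}{Z_P[V]}\le e^C\frac{Z_1[V/2]}{Z_\infty[V]},
\end{equation}
because $Z_\infty\le Z_P\le Z_1$ when $P$ is a power of two~\cite{Golden}. This
covers confining potentials with a bounded Hessian, quartic wells and
exponential walls. For lighter isotopes with $1/2<\alpha<1$ and bounded forces,
the variance is again bounded uniformly in $P$ (Appendix~\ref{app:bound}).

For a vibration of frequency $\omega$ the zero-point force is
$F\sim(m\hbar\omega^3)^{1/2}$, so that $Y^{2/3}\sim\beta\hbar\omega$. The bound
in Eq.~\eqref{eq:bounded} thus still grows exponentially as the system becomes
more quantum. Our third result is that this cannot be avoided. Consider any
method that receives $M$ independent configurations of the abundant isotope,
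with the values and derivatives of $V$ at their beads. Suppose that for every
potential with $|f|\le F$ it returns $\beta\Delta A$ to within $1/4$, with
probability at least $3/4$. Appendix~\ref{app:lower} shows that, already for one
particle in one dimension and for all sufficiently large $P$,
\begin{equation}
M\ge\frac{M_0}{2},\qquad
M_0=\alpha^{-1/2}\exp\big[0.8\,(1-\alpha^{-1/3})\,Y^{2/3}\big],
\label{eq:lower}
\end{equation}
provided that $\alpha>1$ and $M_0>10$. By Chebyshev's inequality, the FB
estimator meets this requirement with $M=O(1+\chi^2)$. For fixed $\alpha$ and
$n$, and large $Y$, it therefore attains the optimal scaling
$\ln M=\Theta(Y^{2/3})$.

\section{Results}

The constants in Eq.~\eqref{eq:bound} are far from sharp. To see whether the
gain survives at realistic parameters, we turn to the one-dimensional oscillator
analyzed in Ref.~\onlinecite{CM}. We write $x=\beta\hbar\omega$, and note that
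$x\approx16$ for the OH stretch at room temperature. The free ring polymer
frequencies are $\omega_k=(2P/\beta\hbar)\sin(\pi k/P)$.

\subsection{Small mass changes}

For substitutions such as $^{16}$O/$^{18}$O, the leading term of the variance is
$(\alpha-1)^2\Var\dot W$, where $\dot W=\partial_\alpha\bar W_n$ at $\alpha=1$.
At this point $k=1$, $s=0$ and $\partial_\alpha s=-\xi\cdot g/2$. Summed over
the beads of a segment, the displacements $\sigma\phi_j\xi$ reconstruct the
difference between $q_j$ and the straight line joining the anchors. Averaging
over the placements of the anchors gives, for any potential,
\begin{equation}
\dot W=\frac{d(n-1)}{2}
-\frac{P}{2\lambda^2}\sum_j(q_{j+1}-q_j)\cdot(\tilde q_{j+1}-\tilde q_j)
-\frac{\beta}{2P}\sum_j(q_j-\tilde q_j)\cdot f_j ,
\label{eq:first}
\end{equation}
where $\tilde q_j=\sum_{|i|<\ell}(\ell-|i|)\,q_{j+i}/\ell^2$. This is a windowed
virial estimator~\cite{Ceperley}, which $\bar W_n$ extends to finite mass
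changes.

For $n=1$ we have $\tilde q_j=\bar q$, and Eq.~\eqref{eq:first} is the
derivative of $W_{\rm SC}$. For $n=P$ the FB and TD estimators coincide. To
leading order in $\alpha-1$, the best choice of $n$ is therefore never worse
than either existing estimator, whatever the potential.

Intermediate values of $n$ can do much better. For the oscillator,
Appendix~\ref{app:harm} gives $\Var\dot W=G_n/2$, with
\begin{equation}
G_n=\sum_{k=0}^{P-1}(r_k-p_k)^2,\qquad
r_k=\frac{\omega^2}{\omega^2+\omega_k^2},\qquad
p_k=\Big[\frac{\sin(\pi k/n)}{\ell\sin(\pi k/P)}\Big]^2,
\label{eq:G}
\end{equation}
and $p_0=1$. The cases $n=P$ and $n=1$ recover the results
$G_{\rm TD}\approx P-3x/4$ and $G_{\rm SC}\approx x/4-1$ of
Ref.~\onlinecite{CM}. For fixed $n\ge2$ and $P\to\infty$,
\begin{equation}
G_n=\frac x4\coth\frac x2+\frac12\Big(\frac{x/2}{\sinh(x/2)}\Big)^2-\frac{4n}{3}
+\frac{2n^2}{x}\,\frac{\cosh(x/2)-\cosh(x/2-x/n)}{\sinh(x/2)} .
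\label{eq:Ginf}
\end{equation}

Table~\ref{tab:small} lists some values. At $x=16$, eight anchors lower the
variance by a factor of twelve relative to SC. The TD value is about $20$ at
$P=32$, and it continues to grow with $P$. At low temperature, with $n=x/2$, the
ratio $G_n/G_{\rm SC}$ tends to $4/3-2e^{-2}-1\approx0.063$. Soft modes prefer
fewer anchors, so the gain is smaller for an anisotropic atom. If the three rows
of the table describe its Cartesian directions, $n=4$ gives a total of $2.0$,
against $3.6$ for SC.

\begin{table}
\caption{\label{tab:small}Leading-order variance coefficient $G_n$ of a harmonic
oscillator for $P\to\infty$. The column $n=1$ is also the SC value. The TD value
diverges in this limit.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\beta\hbar\omega$ & $n=1$ & $n=2$ & $n=4$ & $n=8$\\ \hline
16 & 3.00 & 1.83 & 0.63 & 0.25\\
6  & 0.55 & 0.09 & 0.33 & 2.11\\
3  & 0.08 & 0.10 & 1.04 & 3.43
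\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Deuterium and tritium}

Hydrogen substitution is not a small perturbation, and one must consider the
full variance of the weights. Gaussian integration over the normal modes, with
$c_k=\omega^2/\omega_k^2$, gives
\begin{equation}
\R(\alpha)=\prod_{k=1}^{P-1}\Big[\frac{1+c_k}{1+c_k/\alpha}\Big]^{1/2},\qquad
\avg{W_{\rm SC}^2}=\prod_{k=1}^{P-1}\Big[\frac{1+c_k}{1+(2/\alpha-1)c_k}\Big]^{1/2}.
\label{eq:sc}
\end{equation}
The second average is infinite if $(1-2/\alpha)c_1\ge1$, which is the divergence
found in Ref.~\onlinecite{KV2}. For tritium at $x=16$ and $P=32$ we have
$c_1\approx6.5$, so the SC estimator has no finite variance. In contrast,
Eq.~\eqref{eq:unbounded} applies to the oscillator for every $\alpha\ge1$ and at
every temperature.

Table~\ref{tab:large} compares the three estimators. The TD and SC entries
follow from Eqs.~\eqref{eq:td} and~\eqref{eq:sc}. The FB entries are upper
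bounds, derived in Appendix~\ref{app:harm} without using the benefit of
averaging over anchors. Even so, FB has the lowest variance for both isotopes.
For tritium it improves on the better existing estimator by a factor of more
than $180$.

\begin{table}
\caption{\label{tab:large}Relative variance $\chi^2$ for a one-dimensional
oscillator with $\beta\hbar\omega=16$ and $P=32$, sampled at the hydrogen mass.
The last column counts the additional potential evaluations per configuration
that are needed to treat $N_X$ atoms at one mass.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & H$\to$D ($\alpha=2$) & H$\to$T ($\alpha=3$) & Additional evaluations\\ \hline
TD & 27.1 & $1.24\times10^3$ & 0\\
SC & 2.52 & $\infty$ & $N_XP$\\
FB, $n=8$ & $\le2.2$ & $\le6.7$ & 0
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Recommendations}

These results suggest the following procedure.
\begin{itemize}
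\item Choose $P$ by the discretization error alone, and store the bead positions
and forces of the atoms of interest. All atoms and masses can then be treated
in post-processing.
\item Choose $n$ by the physical frequencies, and do not increase it with $P$.
For one stiff mode take $n\approx\beta\hbar\omega/2$, and take fewer anchors if
soft modes matter. Every $n$ is exact, so several can be compared on the same
data.
\item Keep any negative values of $\bar W_n$. The estimator is signed, and
discarding them would bias the mean.
\item Sample Eq.~\eqref{eq:density} canonically. The proof does not apply to
colored-noise schemes such as PIGLET~\cite{PIGLET}.
\item At very low temperature, sample additional masses~\cite{KV1,KV2}. By
Eq.~\eqref{eq:lower}, no analysis of a single trajectory can then be efficient
for all potentials.
\end{itemize}

\section{Conclusions}

We have shown that the forces generated by a path integral simulation are enough
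to change the mass of an atom exactly, with a variance that stays bounded as the
number of beads increases. The FB estimator needs no new potential evaluations,
like TD, and it has a well-behaved continuum limit, like SC. For heavier
isotopes it also has finite moments in cases where the SC variance diverges. The
exponential cost that remains at low temperature is a property of the data, and
is shared in the worst case by every estimator.

Three limitations should be kept in mind. The exactness and the uniform bound
hold for anharmonic many-body systems, but the numerical factors in the tables
refer to a harmonic model and to independent samples. The upper and lower bounds
agree in their power of $Y$, but not in their constants. Finally, we have not
verified the hypothesis of Eq.~\eqref{eq:unbounded} for singular cores such as
$r^{-12}$. Measuring the gain in liquid water, which requires only stored bead
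positions and forces, is the natural next step.

\appendix

\section{Uniform bounds for the FB estimator}
\label{app:bound}

\emph{Form of the terms.} At every stage, $K_{ab}$ is a sum of terms labeled by
distinct sets $\Gamma$ of processed beads inside $(a,b)$. The term labeled
$\Gamma$ is a product of factors $k$ over a partition of $[a,b]$ into at most
$2|\Gamma|+1$ intervals. For each $c\in\Gamma$ it also contains one factor $s$,
attached to an interval $J_c\subseteq I_c$ of that partition. Different beads
have different intervals.

This follows by induction from Eq.~\eqref{eq:rec}. A new term has the label
$\Gamma_1\cup\{c\}\cup\Gamma_2$, with $\Gamma_1\subset(a,a')$ and
$\Gamma_2\subset(b',b)$. These labels are distinct from one another and from the
old ones. The number of intervals is at most
$(2|\Gamma_1|+1)+1+(2|\Gamma_2|+1)=2|\Gamma|+1$. A term of $W_n$ consequently
has at most $2|\Gamma|+n$ intervals.

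\emph{Heavier isotopes.} For $\alpha\ge1$ we have $k\le\alpha^{d/2}$. Inserting
$|\xi|e^{-(t-1)|\xi|^2/2}\le[e(t-1)]^{-1/2}$ in Eq.~\eqref{eq:v} gives
$|v|\le\alpha^{d/2}\sqrt{(\alpha-1)/e}$. For an interval $J$, let $\tau(J)$ be
its length divided by $P$, and let $X(J)$ be the contribution of its interior
beads to $X$. Since $\sigma\le\lambda\sqrt{\tau(J)}/2$, we have
$|g|\le\sqrt{\tau(J)}\,X(J)/2$. The term labeled $\Gamma$ is therefore at most
\begin{equation}
\alpha^{d(n-1)/2}\prod_{c\in\Gamma}\kappa\sqrt{\tau(J_c)}\,X(J_c)
\label{eq:term}
\end{equation}
in absolute value. In particular it is integrable. The same is true when some
factors $s$ are replaced by the bounded factors $w-1$.

Put $z=(\kappa X)^{2/3}$, and let $\nu\ge1$ be the smallest power of two with
$\nu\ge z$. Then $\nu-1\le2z$. Each parent interval has $\tau(I_c)=2^{-i}$ for
some $i\ge0$, and those with the same $i$ have disjoint interiors. Call $c$
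coarse if $\tau(I_c)>1/\nu$, and fine otherwise.

There are at most $\nu-1$ coarse beads, and so at most $2^{2z}$ choices for the
coarse part of $\Gamma$. For each choice we use $\ln u\le(3/2e)u^{2/3}$, the
disjointness of the interiors of the $J_c$, and H\"older's inequality:
\begin{equation}
\sum_{c\in\Gamma\ \rm coarse}\ln\big[\kappa\sqrt{\tau(J_c)}X(J_c)\big]
\le\frac{3\kappa^{2/3}}{2e}\sum_{c\in\Gamma}\tau(J_c)^{1/3}X(J_c)^{2/3}
\le\frac{3z}{2e}.
\end{equation}
For the fine beads we enlarge $J_c$ to $I_c$. The sum over all choices for the
fine part of $\Gamma$ is then at most
\begin{equation}
\prod_{c\ \rm fine}\big[1+\kappa\sqrt{\tau(I_c)}X(I_c)\big]
\le\exp\Big[\kappa X\sum_{i:\,2^i\ge\nu}2^{-i/2}\Big]\le e^{(2+\sqrt2)z}.
\end{equation}
Since $2\ln2+3/(2e)+2+\sqrt2<6$, this proves Eq.~\eqref{eq:bound}.

\emph{Gaussian domination.} We need the following inequality of Fr\"ohlich,
Simon and Spencer~\cite{FSS}. With $\zeta_j=\sqrt P\,(q_{j+1}-q_j)/\lambda$,
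\begin{equation}
\avg{e^{u\cdot\zeta}}\le e^{|u|^2/2}\qquad\text{for all }u\in\mathbb{R}^{dP}.
\label{eq:gd}
\end{equation}
To see this, write $Z_P=\operatorname{Tr}T^P$ with
$T=T_0^{1/2}e^{-\beta V/P}T_0^{1/2}$, where $T_0$ is the free propagator.
Replacing $|\zeta_j|^2$ by $|\zeta_j-u_j|^2$ inserts a unitary translation
between successive factors $T$. By H\"older's inequality for traces this cannot
increase $Z_P$, which is Eq.~\eqref{eq:gd}.

The spring action of a ring made of $N$ selected beads is
$S_N=\sum P|q_b-q_a|^2/[2\lambda^2(b-a)]$, summed over consecutive selected
beads. It equals $|\Pi\zeta|^2/2$, where $\Pi$ is an orthogonal projector of
rank $d(N-1)$. Expanding Eq.~\eqref{eq:gd} to second order in $u$, and
separately averaging it over a Gaussian $u$ in the range of $\Pi$, gives
\begin{equation}
\avg{S_N}\le\frac{d(N-1)}2,\qquad
\avg{e^{tS_N}}\le(1-t)^{-d(N-1)/2}\quad(0\le t<1).
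\label{eq:skel}
\end{equation}
Now $\alpha\,\partial_\alpha\ln\R=d(P-1)/2-\avg{S_P}$, where the action and the
average refer to the mass $\alpha m$. This is nonnegative by
Eq.~\eqref{eq:skel}, so $\R\ge1$ for $\alpha\ge1$.

\emph{Lighter isotopes.} For $\alpha<1$, take the factor
$e^{(1-\alpha)|\xi|^2/2}$ out of Eq.~\eqref{eq:v} and bound the rest as above.
This gives $|v|\le Cw$, where $C$ depends only on $\alpha$ and $d$. By
Eq.~\eqref{eq:insert}, the term labeled $\Gamma$ is at most
\begin{equation}
\alpha^{d(N-1)/2}e^{(1-\alpha)S_N}\prod_{c\in\Gamma}C|g_c|,\qquad
N\le3|\Gamma|+n .
\end{equation}
Because $S_N\le S_P$, this is at most a constant times $W_{\rm TD}$ times a
polynomial in the $|f_j|$. It is integrable by our assumption on the lighter
ensemble, also when factors $s$ are replaced by $w-1$.

Suppose in addition that $\alpha>1/2$ and $|f|\le F$. Then
$|g_c|\le Y\tau(I_c)^{3/2}/2$ and $\sum_c\tau(I_c)^{3/2}\le2+\sqrt2$. Put
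$\theta=[\alpha^2/(2\alpha-1)]^{d/4}\ge1$. Equation~\eqref{eq:skel} with
$t=2(1-\alpha)$ and the triangle inequality give
\begin{equation}
\avg{W_n^2}^{1/2}\le\theta^{n-1}\prod_c\big[1+C\theta^3Y\tau(I_c)^{3/2}/2\big]
\le\theta^{n-1}e^{2C\theta^3Y},
\end{equation}
which is independent of $P$.

\section{A lower bound for all single-trajectory methods}
\label{app:lower}

We use the standard two-point argument of statistical decision
theory~\cite{Tsybakov}. The idea is to hide a stiff well that only the heavy
isotope populates.

Let $\R_F$ be the reduced ratio for the potential $F|q|$. The energy levels of
this potential scale as $m^{-1/3}$. The lowest is
$E_0=1.0187\ldots\times(\hbar^2F^2/2m)^{1/3}$, where the constant is the modulus
of the first zero of $\mathrm{Ai}'$. Thus $\beta E_0>0.808\,Y^{2/3}$. Comparing
the partition functions level by level gives
$\lim_{P\to\infty}\R_F\ge\alpha^{-1/2}\exp[\beta E_0(1-\alpha^{-1/3})]$. Fix any
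$P$ large enough that $\R_F\ge M_0>10$.

For $0<\eta<1$ consider the potentials
\begin{equation}
V_0(q)=\eta F|q|,\qquad V_1(q)=\min\{V_0(q),\,F|q-L|+E\}.
\end{equation}
Both have $|f|\le F$. Let $\R_0$ be the reduced ratio for $V_0$. By
Eqs.~\eqref{eq:exact} and~\eqref{eq:bound} with $n=1$, and because $\R_0\ge1$,
we have $\R_0\to1$ as $\eta\to0$. Take $\eta$ small enough that
$\epsilon=\R_0/\R_F<1/10$.

For either mass, as $L\to\infty$,
\begin{equation}
Z_P[V_1]\to Z_P[V_0]+e^{-\beta E}Z_P[F|q|].
\label{eq:two}
\end{equation}
For the lower bound, keep only the paths that lie entirely on one side of $L/2$.
For the upper bound, replace $e^{-\beta V_1/P}$ by the sum of the Boltzmann
factors of the two wells. Every mixed term contains a spring that joins the two
wells, and vanishes in the limit.

Choose $E$ so that the two terms in Eq.~\eqref{eq:two} are equal at mass
$\alpha m$. At mass $m$ the second is then $\epsilon$ times the first, and the
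reduced ratio for $V_1$ tends to $2\R_0/(1+\epsilon)$. For large $L$ the two
values of $\beta\Delta A$ differ by more than $1/2$, since $\ln(2/1.1)>0.59$.
The assumed method therefore distinguishes $V_0$ from $V_1$ with probability at
least $3/4$ in each case. The total variation distance between the two data sets
must then be at least $1/2$.

On the other hand, $V_0=V_1$ on $q<L/2$ for large $L$. A configuration of mass
$m$ lies entirely in this region with a probability that tends to $1$ under
$V_0$, and to $1/(1+\epsilon)$ under $V_1$. Conditional on this event the data
have the same distribution. The total variation distance for $M$ configurations
is thus at most $M\epsilon+o(1)$. Hence $M\ge\R_F/2\R_0$, and letting $\eta\to0$
gives Eq.~\eqref{eq:lower}.

\section{Statistics in the harmonic limit}
\label{app:harm}

\emph{Small mass changes.} The map $q\to\tilde q$ multiplies normal mode $k$ by
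$p_k$. In terms of the normal modes rescaled to independent standard Gaussians
$\gamma_k$, Eq.~\eqref{eq:first} becomes
\begin{equation}
\dot W=\text{const}+\frac12\sum_k\big[(1-p_k)r_k-p_k(1-r_k)\big]\gamma_k^2
=\text{const}+\frac12\sum_k(r_k-p_k)\gamma_k^2 .
\end{equation}
This gives Eq.~\eqref{eq:G}. As $P\to\infty$ the index $k$ runs over all
integers, with $r_k=x^2/(x^2+4\pi^2k^2)$ and
$p_k=[n\sin(\pi k/n)/\pi k]^2$. The limit may be taken term by term, since both
are $O(k^{-2})$ uniformly for $|k|\le P/2$. The Fourier series of the triangular
function gives $\sum p_k=n$ and $\sum p_k^2=2n/3$ for $n\ge2$. Moreover
$(1-r_k)p_k=2n^2[1-\cos(2\pi k/n)]/(x^2+4\pi^2k^2)$, and
\begin{equation}
\sum_k\frac{\cos2\pi kt}{x^2+4\pi^2k^2}=\frac{\cosh[x(1/2-t)]}{2x\sinh(x/2)}
\qquad(0\le t\le1).
\end{equation}
This identity evaluates $\sum r_kp_k$. Its derivative with respect to $x$ at
$t=0$ evaluates $\sum r_k^2$, which gives the first two terms of
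Eq.~\eqref{eq:Ginf}. Expanding the square in Eq.~\eqref{eq:G} yields the rest.

\emph{Deuterium and tritium.} Take $d=1$, $x=16$, $P=32$ and $n=8$, with lengths
in units of $\lambda/\sqrt P$. The action is
$\sum_j[(q_{j+1}-q_j)^2/2+q_j^2/8]$, and each segment is given by
Eq.~\eqref{eq:four}. We abbreviate $s_1=s_{012}$, $s_2=s_{024}$ and
$s_3=s_{234}$. Where two numbers appear in braces, they refer to $\alpha=2$ and
$\alpha=3$.

The function $v$ vanishes at zero and at infinity. At an extremum,
Eq.~\eqref{eq:poisson} gives $|v|=(1-w)/|\xi|$. The right-hand side peaks at
$|\xi|\approx\{1.96,1.50\}$, where it is below $\{0.405,0.546\}$. Hence
$v^2\le v_*^2=\{1/6,\,0.3\}$.

We first average over the odd beads $i=1,3$. If $u_i$ is the midpoint of the
neighbors of bead $i$, then $q_i$ is Gaussian with mean $8u_i/9$ and variance
$4/9$, and $g_i^2=q_i^2/32$. Using Eq.~\eqref{eq:trade}, the conditional moments
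of $s_i$ are
\begin{equation}
e_i=\avg{s_i}=\mu_1e^{-\gamma u_i^2}-1,\qquad
\delta_i=\avg{s_i^2}\le v_*^2\Big(\frac1{72}+\frac{2u_i^2}{81}\Big),
\end{equation}
with $\mu_1^2=9\alpha/(8\alpha+1)$ and $\gamma=\alpha/(8\alpha+1)-1/9$. In
particular $-\gamma u_i^2\le e_i\le\mu_1-1$. Let $t=u_1^2+u_3^2$, and let $H$ be
the conditional mean of $(s_1+s_3+s_1s_3)^2$. Since $u_1^2u_3^2\le t^2/4$,
\begin{align}
H&=\delta_1+\delta_3+\delta_1\delta_3+2e_1e_3+2e_1\delta_3+2e_3\delta_1\nonumber\\
&\le(2\mu_1-1)(\delta_1+\delta_3)+\delta_1\delta_3+2(\mu_1-1)^2+\gamma^2t^2/2\nonumber\\
&\le\{0.0066,0.0121\}+\{0.0044,0.0081\}\,t+\{3,6\}\times10^{-5}\,t^2 .
\end{align}

Next we average over bead 2. Write $q_0=u-z$, $q_4=u+z$ and $q_2=u+\xi$, so that
$t=2(u+\xi/2)^2+z^2/2$. After the odd beads are integrated out, the action of
the segment, with half of the potential of each anchor, is
\begin{equation}
\frac{z^2+\xi^2}{2}+\frac{(u+\xi)^2}{8}+\frac t9+\frac{u^2+z^2}{8}.
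\label{eq:seg}
\end{equation}
Thus $\xi$ has mean $-17u/49$ and variance $36/49$. The variable
$g_2=-[q_2+(q_1+q_3)/2]/4$ has mean $-17u/49$ and variance $43/392$. With
$\rho=u^2+z^2/4$ this gives $\avg{s_2^2}_{04}\le v_*^2(0.11+0.121\rho)$.

Weighting by $w(\xi)^2$ raises the inverse variance of $\xi$ to
$\{121,193\}/36$, and $\avg{w^2}_{04}\le\{14/11,\,21/\sqrt{193}\}$. In the
weighted Gaussian distribution, $t$ has mean at most $0.15+2\rho$, and $t^2$ has
mean at most $3(0.15+2\rho)^2$. Combining these estimates,
\begin{equation}
\avg{D^2}_{04}\le2\avg{s_2^2}_{04}+2\avg{w^2H}_{04}
\le\{0.056,0.107\}+\{0.063,0.122\}\rho+\{0.001,0.003\}\rho^2 .
\end{equation}

By the proof of Eq.~\eqref{eq:exact}, $\avg{1+D}_{04}$ is the ratio of the
free-bridge averages of the Boltzmann factor for the two masses. Each average is
a determinantal prefactor times the exponential of minus a minimum action, and
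that minimum increases with the mass. The ratio is therefore at most the ratio
$\mu_0$ of the prefactors. Here $\mu_0^2=Q(9/4)/Q(2+1/(4\alpha))$ with
$Q(c)=c^3-2c$, so that $\mu_0\le\{1.1354,1.1889\}$. It follows that
\begin{equation}
\avg{(1+D)^2}_{04}\le2\mu_0-1+\avg{D^2}_{04}\le Ae^{B\rho},\qquad
A=\{1.327,1.485\},\quad B=\{0.048,0.083\}.
\end{equation}

It remains to average over the anchors. Integrating Eq.~\eqref{eq:seg} over
$\xi$ leaves $(h_uu^2+h_zz^2)/2$, with $h_u=153/196$ and $h_z=49/36$. The
integral over a ring of eight such segments is proportional to
$1/\Delta(h_u,h_z)$, where
\begin{equation}
\Delta(h_u,h_z)=2^8\prod_{k=0}^{7}
\Big(h_u\cos^2\frac{\pi k}8+h_z\sin^2\frac{\pi k}8\Big)^{1/2}
=\big(\sqrt{h_z}+\sqrt{h_u}\big)^8-\big(\sqrt{h_z}-\sqrt{h_u}\big)^8 .
\end{equation}
The segments are conditionally independent, and
$k_{04}^2=\alpha e^{-(\alpha-1)z^2}$. Therefore
\begin{equation}
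\avg{W_8^2}\le\alpha^7A^8\,
\frac{\Delta(h_u,h_z)}{\Delta\big(h_u-2B,\;h_z+2(\alpha-1)-B/2\big)}
\le\{156.1,\,1948\}.
\end{equation}
The first product in Eq.~\eqref{eq:sc} equals
$\sinh(P\vartheta_1)/[\sqrt\alpha\sinh(P\vartheta_\alpha)]$, where
$\sinh\vartheta_\alpha=x/(2P\sqrt\alpha)$. This gives $\R(2)^2=48.87$,
$\R(3)^2=253.06$ and $\R(5)=34.63$. Hence $\chi^2\le\{2.2,\,6.7\}$, as stated in
Table~\ref{tab:large}. The same values give the TD entries through
Eq.~\eqref{eq:td}. The SC entry for deuterium follows from
$\avg{W_{\rm SC}^2}=\sinh(P\vartheta_1)/8=171.8$.

\end{document}
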